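\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathfrak A}
\newcommand{\bB}{\mathfrak B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\s}[1]{\mathsf{#1}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\RES}{RES}
\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\ar}{ar}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Non-Dichotomy and Undecidability for\\ Resilience Problems under Set Semantics}
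\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Resilience problems ask for the least number of facts whose deletion from a database makes a fixed query false. They are known to be in P or NP-complete for conjunctive queries without self-joins, and it has been conjectured that this dichotomy extends to all conjunctive queries. We show that under set semantics, the setting in which the problem was first posed, the conjecture is false unless P = NP: there is a conjunctive query over a single relation symbol whose resilience problem is NP-intermediate. Under the same assumption, neither the queries with a tractable resilience problem nor those with an NP-complete one are recursively enumerable. Hence NP-hardness is not captured by independent join paths, nor by any other kind of finite, effectively checkable certificate. Both results follow from an unconditional theorem: every Turing machine can be translated into a conjunctive query whose resilience problem is polynomial-time equivalent to vertex cover, padded by the running time of the machine. The main step is to show that optimal deletions can enforce key constraints, although the query cannot express them.
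\end{abstract}

\section{Introduction}

A Boolean query that holds in a database can be made false by deleting facts, and the least number of deletions that suffices is called its \emph{resilience}. For a fixed query $\mu$, the \emph{resilience problem} asks whether this number is at most a given threshold. It is the Boolean case of deletion propagation with source side-effects~\cite{BKT}. Freire, Gatterbauer, Immerman, and Meliou~\cite{FGIM15} proved in 2015 that the problem is in P or NP-complete for every conjunctive query without self-joins. The central question of the area has since been to extend this classification to all conjunctive queries. Makhija and Gatterbauer~\cite[Conjecture~7.7]{MG} conjectured a precise answer: the problem is NP-complete if the query admits a finite gadget called an \emph{independent join path}, and it is in P otherwise.

The question has two versions. In the original one, a database is a set of facts. In the second one it is a bag, so that facts carry arbitrary weights. Bodirsky, Semani\v{s}inov\'a, and Lutz~\cite{BSL} translated the bag version into valued constraint satisfaction problems (VCSPs), which gave them dichotomies for large classes of queries with self-joins. They point out that their method does not reach set semantics, because it would require a theory of VCSP instances without repeated summands, and no such theory is known.

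In this article we settle the question for set semantics, in the negative. Assuming P $\neq$ NP, we prove the following.
\begin{itemize}
\item There is a conjunctive query whose resilience problem is neither in P nor NP-hard (Theorem~\ref{thm:ladner}).
\item It is undecidable whether the resilience problem for a given conjunctive query is in P, and whether it is NP-complete. Neither property is even semi-decidable (Theorem~\ref{thm:undec}).
\item There is a conjunctive query with an NP-complete resilience problem that has no independent join path (Corollary~\ref{cor:ijp}).
\end{itemize}
The queries have a single relation symbol, of large arity. They use no constants and no exogenous relations, and they are connected, $\alpha$-acyclic, and hierarchical. All three statements are derived from Theorem~\ref{thm:main}, which needs no complexity assumption. It translates a Turing machine $M$ into a conjunctive query whose resilience problem is equivalent to vertex cover for graphs of degree at most three, where a component with $m$ vertices has to be paid for by padding of the length of the computation of $M$ on $1^m$.

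The main obstacle is that conjunctive queries are preserved by homomorphisms. A query cannot say that an element has two different successors, so it cannot detect that a database fails to encode a computation. We let the optimization detect this. Under set semantics, only boundedly many facts can be stated about any given tuple. We attach four facts to a key value and arrange that keeping two of them gains exactly one deletion, and that this gain is lost when a second tuple with the same key value puts them under pressure. The gadget then acts as an edge of a vertex cover instance only if a key constraint holds. Long chains of such edges can carry out computations, and a chain affects the hardness of the instance only if its computation is correct from beginning to end. This gives a union of conjunctive queries, and a separate construction turns the union into a single query.

\paragraph{Related Work.}
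For queries with self-joins under set semantics, Freire et al.~\cite{FGIM20} obtained a dichotomy for binary queries in which one relation symbol occurs twice and the others once, and they introduced independent join paths. Makhija and Gatterbauer~\cite{MG} revised this notion and proved that it implies NP-hardness. Under bag semantics, dichotomies have been published for self-join-free queries~\cite{MG}, for unions of incidence-acyclic queries and for two-way regular path queries~\cite{BSL}, and for unions of queries over one binary relation~\cite{BS}. Regular path queries are studied under both semantics in~\cite{AGMM}. Our results do not bear on the conjectures for bag semantics; see Remark~\ref{rem:bags}.

The plan of simulating Turing machines and then applying Ladner's method~\cite{Ladner} is well established. Feder and Vardi~\cite{FV} used it to show that MMSNP loses any hope of a dichotomy once inequalities are allowed. Closest to our work are the non-dichotomy and undecidability results for ontology-mediated queries by Lutz and Wolter~\cite{LW} and by Hernich, Lutz, Papacchini, and Wolter~\cite{HLPW}, from which we take the idea of using functionality to force a well-formed computation. In those settings, inequality, counting, or functionality is part of the language, whereas here it has to be derived. The encoding in Section~\ref{sect:single} is a variant of the long code~\cite{BGS}, and the argument about it is in the style of the minor calculus of~\cite{BBKO}.

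\paragraph{Outline.}
We begin with general constructions and specialize them at the end. After the preliminaries (Section~\ref{sect:prelims}), we show that certain unions can be replaced by single conjunctive queries (Section~\ref{sect:single}). Section~\ref{sect:keys} contains the gadget for key constraints. Section~\ref{sect:programs} uses it to make the edges of a graph execute programs that exchange messages. Section~\ref{sect:appl} applies this to one program that simulates a Turing machine and derives the results stated above. Open questions are collected in Section~\ref{sect:concl}.

\section{Preliminaries}
\label{sect:prelims}

Reductions are polynomial-time many-one reductions unless stated otherwise, and two problems are \emph{equivalent} if each reduces to the other. Turing machines are deterministic and have one tape. For a condition $\phi$ we write $[\phi]$ for the number that is $1$ if $\phi$ holds and $0$ otherwise.

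\subsection{Queries and Resilience}

Signatures are finite and relational, and all symbols have positive arity. An \emph{atom} is an expression $R(x_1,\dots,x_k)$ whose arguments are variables, not necessarily distinct. A \emph{fact} is such an expression with elements of a fixed infinite set as arguments. A \emph{database} is a finite set of facts.

A \emph{conjunctive query} is an existentially quantified conjunction of atoms, which we identify with its set of atoms. A \emph{union} is a finite disjunction of conjunctive queries, its \emph{disjuncts}. A \emph{match} of a conjunctive query $q$ in a database $\bA$ is a map $h$ from variables to elements with $h(q) \subseteq \bA$. The set $h(q)$ is then called a \emph{witness}. The witnesses of a union are those of its disjuncts. The \emph{resilience} $\res_\mu(\bA)$ is the least size of a subset of $\bA$ that meets all witnesses of $\mu$. The problem $\RES(\mu)$ is to decide for given $\bA$ and $u \in \Z$ whether $\res_\mu(\bA) \leq u$. It is in NP.

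\subsection{Padded Vertex Cover}

Graphs may have loops and parallel edges unless they are called \emph{simple}. A graph is \emph{subcubic} if it has maximum degree at most three. We write $\vc(G)$ for the size of a smallest vertex cover of $G$. Vertex cover is NP-complete for simple subcubic graphs~\cite{GJS}. We need two standard observations; the second goes back to Poljak~\cite{Poljak}.

\begin{lemma}\label{lem:vc}
If a vertex $v$ of $G$ has a loop or a neighbour of degree one, then $\vc(G) = 1 + \vc(G-v)$. Replacing an edge or a loop of $G$ by a path with $2r+1$ edges and new inner vertices increases $\vc(G)$ by $r$.
\end{lemma}

\begin{proof}
In the first case some smallest cover contains $v$. In the second case, covering the path takes $r$ inner vertices if one of its ends is in the cover, and $r+1$ otherwise.
\end{proof}

\begin{definition}[padded vertex cover]\label{def:padded}
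Let $M$ be a Turing machine and $t \in \N$. A connected graph $H$ is \emph{$t$-admissible} if it has no edges, or if there is an $m$ with $|V(H)| \leq m \leq t$ such that $M$ halts on the input $1^m$ within $t$ steps. The problem $\VC_M$ has as input a simple subcubic graph $G$, an integer $u$, and a number $t$ in unary. It asks whether all connected components of $G$ are $t$-admissible and $\vc(G) \leq u$.
\end{definition}

Admissibility can be tested in time polynomial in $t$ and the size of $H$, so $\VC_M$ is in NP.

\begin{example}\label{expl:extremes}
If $M$ halts on only finitely many inputs $1^m$, then admissible graphs have bounded size and $\VC_M$ is in P. If $M$ halts within time polynomial in $m$ on all but finitely many inputs $1^m$, then $\VC_M$ is NP-complete.
\end{example}

\section{From Unions to Conjunctive Queries}
\label{sect:single}

It is convenient to build gadgets from unions. In this section we show that nothing is lost by doing so, provided that the disjuncts have the following shape.

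\begin{definition}[flat union]
A union is \emph{flat} if its relation symbols can be partitioned into \emph{upper} and \emph{lower} symbols such that every disjunct has at least one upper atom, has at most one lower atom, and each of its upper atoms contains all its variables.
\end{definition}

\begin{theorem}\label{thm:single}
From a flat union $\mu$ one can compute a conjunctive query $q$ over a single relation symbol such that $\RES(q)$ and $\RES(\mu)$ are equivalent. Moreover, all atoms of $q$ except possibly one contain all variables of $q$.
\end{theorem}

\begin{proof}
The query $q$ will be a part of the direct product of the disjuncts, chosen so that the matches which do not factor through a projection are harmless. A \emph{selection} $\sigma$ for a union picks one atom $\sigma_i$ from each disjunct. Its \emph{support} is the set of relation symbols of the picked atoms.

\emph{Step 1: Preparing the union.}
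Give every relation symbol two new first arguments and fill them with new variables $y,y'$ in every atom. Then add, for every upper symbol $U$, the disjunct $U(y,y,z_1,\dots,z_k)$ with distinct variables $y,z_1,\dots,z_k$. Call the resulting flat union $\mu'$, and let $I$ be the index set of its disjuncts. Choose selections $\sigma^1,\dots,\sigma^r$ for $\mu'$ that pick only upper atoms and that together pick every upper atom of every disjunct. Let $C := 2^{r|I|+1}$. Replace each upper symbol $U$ by copies $U_c$ for $c \in \Z_C$, and each upper atom by all its $C$ copies. This yields a flat union $\nu = \bigvee_{i \in I} \nu_i$. Let $\rho$ be its signature, and let $V_i$ be the set of variables of $\nu_i$.

Call a $\rho$-fact \emph{proper} if its first two arguments differ. We claim that $\RES(\mu)$ is equivalent to the restriction of $\RES(\nu)$ to databases of proper facts. In such databases the added disjuncts have no match. A witness contains all copies of an upper fact or none. Hence the resilience does not change if we discard incomplete families of copies, merge each complete family into one fact, and pass from $\nu$ to $\mu'$. All facts of a witness have the same first two arguments. The resilience is therefore a sum, over all pairs of distinct elements, of the resilience for $\mu$ of the facts that begin with this pair, with the pair removed. Since the disjuncts of $\mu$ are connected, this sum is the resilience of a disjoint union. Conversely, a database for $\mu$ is translated by prefixing all tuples with two fixed distinct elements and copying the upper facts.

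\emph{Step 2: Choosing selections.}
Let the numbers $d(s,i)$, for $1 \leq s \leq r$ and $i \in I$, enumerate $2^0,2^1,\dots,2^{r|I|-1}$. For $c \in \Z_C$, let $\sigma^{s,c}$ be the selection for $\nu$ that picks from $\nu_i$ the copy of $\sigma^s_i$ with number $c + d(s,i)$. Let $\Sigma$ be the set of these selections. Let $\lambda$ be a selection that picks the lower atom from each disjunct which has one, and an upper atom with copy number $0$ from each other disjunct. Then:
\begin{enumerate}
\item[(S1)] every atom of every $\nu_i$ is picked from $\nu_i$ by some member of $\Sigma \cup \{\lambda\}$;
\item[(S2)] each $\sigma \in \Sigma$ picks upper atoms with pairwise distinct relation symbols;
\item[(S3)] the supports of two distinct members of $\Sigma \cup \{\lambda\}$ share at most one symbol.
\end{enumerate}
Property (S1) is clear. The atoms picked by $\sigma \in \Sigma$ have pairwise distinct copy numbers, which gives (S2), and also (S3) for $\sigma$ and $\lambda$. Suppose that the supports of $\sigma^{s,c}$ and $\sigma^{s',c'}$ share two symbols. Then there are $i \neq k$ and $i',k'$ in $I$ with
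\[ c + d(s,i) \equiv c' + d(s',i') \quad\text{and}\quad c + d(s,k) \equiv c' + d(s',k') \pmod C. \]
Thus $d(s,i) + d(s',k')$ and $d(s,k) + d(s',i')$ are congruent, and they are equal because both are smaller than $C$. A sum of two powers of two determines its summands, and $d(s,i) \neq d(s,k)$. So $d(s,i) = d(s',i')$, which implies $s = s'$ and $c = c'$.

\emph{Step 3: The query.}
Let $J := \prod_{S \in \rho} \{1,\dots,\ar(S)\}$, and let $R$ be a relation symbol whose argument positions are indexed by $J$. We view $R$-atoms and $R$-facts as functions on $J$. A function on a product \emph{depends} on a coordinate if its value can be changed by changing only this coordinate. The \emph{code} of a $\rho$-fact $S(a_1,\dots,a_k)$ is the $R$-fact $j \mapsto a_{j(S)}$. If $a_1,\dots,a_k$ are all equal, the code is constant. Otherwise it depends on exactly one coordinate, namely $S$, and it determines the fact.

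The variable set of $q$ is $V := \prod_{i \in I} V_i$. For a selection $\sigma$ with $\sigma_i = S_i(x_{i,1},x_{i,2},\dots)$, define the $R$-atom
\[ \hat\sigma \colon J \to V, \qquad j \mapsto (x_{i,j(S_i)})_{i \in I}. \]
Let $q := \{\hat\sigma \mid \sigma \in \Sigma \cup \{\lambda\}\}$. By (S2) and flatness, $\hat\sigma$ is surjective for $\sigma \in \Sigma$. This proves the last statement of the theorem.

Call an assignment $h$ to $V$ \emph{simple} if it is of the form $(x_k)_{k \in I} \mapsto g(x_i)$ for some $i \in I$ and some assignment $g$ to $V_i$. In this case $h \circ \hat\sigma$ is the code of $g(\sigma_i)$. By (S1), $h(q)$ is then the set of codes of the facts in $g(\nu_i)$.

Now let $h$ be an assignment that is not simple, so that it depends on at least two coordinates, and let $\sigma \in \Sigma$. By (S2), the $i$-th component of $\hat\sigma(j)$ is controlled by $j(S_i)$, independently of the other components, and it can take every value in $V_i$. So the fact $h \circ \hat\sigma$ depends on at least two coordinates in the support of $\sigma$. A fact $h' \circ \hat\sigma'$ depends only on coordinates in the support of $\sigma'$. By (S3), $h \circ \hat\sigma = h' \circ \hat\sigma'$ with $\sigma' \in \Sigma \cup \{\lambda\}$ implies $\sigma' = \sigma$, and then $h' = h$ by surjectivity. We conclude:
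\begin{equation}\label{eq:private}
\text{if a match $h$ is not simple and $\sigma \in \Sigma$, then $h \circ \hat\sigma$ lies in no witness other than $h(q)$.}
\end{equation}

\emph{Step 4: The reductions.}
Let $\bA$ be an $\{R\}$-database. If it has a match $h$ that is not simple, then by~\eqref{eq:private} some optimal deletion set contains $h \circ \hat\lambda$. Removing this fact from $\bA$ thus lowers the resilience by exactly one. We repeat this until all matches are simple.

The witnesses are now the sets of codes of some $g(\nu_i)$ that are contained in $\bA$. Either all facts in $g(\nu_i)$ are proper or none is. In the second case the witness contains the codes of all copies of some improper upper fact. Call such a set of codes a \emph{bundle}. A bundle contained in $\bA$ is itself a witness, because of the added disjuncts. Two bundles that share a non-constant code come from the same fact, and a bundle with a constant code has no other member. So distinct bundles are disjoint. Also, no bundle contains the code of a proper fact. Let $\bB$ be the set of proper facts whose codes are in $\bA$. Then $\res_q(\bA)$ is the sum of $\res_\nu(\bB)$ and the number of bundles contained in $\bA$.

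Conversely, let $\bB$ be a database of proper facts and let $\bA$ be the set of their codes. Each fact of $\bA$ depends on exactly one coordinate, so all matches are simple. There are no bundles in $\bA$, and hence $\res_q(\bA) = \res_\nu(\bB)$. Together with Step~1, this proves the theorem.
\end{proof}

\section{Key Constraints from Optimal Deletions}
\label{sect:keys}

We now describe a class of graphs whose edges are subject to key constraints, and show that vertex cover for such a class is a resilience problem.

\begin{definition}[keyed system]\label{def:system}
A \emph{keyed system} $\cS$ consists of disjoint signatures of \emph{node symbols} and \emph{key symbols} and of finitely many \emph{cell types}. A cell type $\theta$ has a tuple $\bar x_\theta$ of distinct variables and the following atoms over these variables:
\begin{itemize}
\item an atom $\kappa_\theta$ with a key symbol, its \emph{key};
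\item a pair $(p^0_\theta,p^1_\theta)$ of atoms with distinct node symbols, its \emph{exclusive edge};
\item optionally, another such pair $(o^0_\theta,o^1_\theta)$, its \emph{ordinary edge}.
\end{itemize}
If a node symbol occurs in an ordinary edge of some type, then we require that every atom with this symbol, in any type $\theta$, contains all of $\bar x_\theta$.
\end{definition}

A \emph{cell} $c$ is a cell type together with an assignment of elements to its variables. The assignment turns the atoms into facts $\kappa_c, p^b_c, o^b_c$, which form the key and the edges of $c$. Edges are distinguished by their cell and their kind, even if they have the same ends.

\begin{definition}[layout]
A \emph{layout} $L$ is a finite set of edges of cells such that, whenever $L$ contains the exclusive edge of a cell, it contains no edge of any other cell with the same key. We view $L$ as a graph whose vertices are the ends of its edges. It is \emph{clean} if the cells that contribute edges to $L$ have pairwise distinct keys, and an edge of such a cell is in $L$ whenever both its ends are vertices of $L$.
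\end{definition}

We define a union $\mu_\cS$. Its signature consists of the node symbols and the following new symbols, for $b \in \{0,1\}$. For each key symbol $K$ there are two symbols $A^{b,1}_K,A^{b,2}_K$ of the same arity as $K$. For an atom or fact $\kappa = K(\bar y)$ we put $A^b_\kappa := \{A^{b,1}_K(\bar y),A^{b,2}_K(\bar y)\}$. For each cell type $\theta$ there are thirteen symbols $B^{b,1}_\theta,\dots,B^{b,13}_\theta$. We put $B^b_\theta := \{B^{b,j}_\theta(\bar x_\theta) \mid 1 \leq j \leq 13\}$, and write $B^b_c$ for the corresponding facts of a cell $c$. We speak of \emph{node facts}, \emph{key facts} (the $A$-facts), and \emph{cell facts} (the $B$-facts). For each $\theta$ and $b$, the union $\mu_\cS$ has all disjuncts of the following forms:
\begin{enumerate}
\item[(Q1)] one atom of $B^b_\theta$ together with one atom of $A^b_{\kappa_\theta}$;
\item[(Q2)] any $15$ atoms of $B^0_\theta \cup B^1_\theta$;
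\item[(Q3)] all $13$ atoms of $B^b_\theta$ together with $p^b_\theta$;
\item[(Q4)] any $7$ atoms of $B^b_\theta$ together with $o^0_\theta$ and $o^1_\theta$, if $\theta$ has an ordinary edge.
\end{enumerate}
This union is flat: take as upper symbols the $B$-symbols and the node symbols that occur in ordinary edges.

\begin{example}
Take a cell $c$ with key $\kappa$, its $26$ cell facts, and the four key facts of $\kappa$. By (Q1) and (Q2), at most $15$ of these facts can be kept, and the only ways to keep $15$ are $B^0_c \cup A^1_\kappa$ and $B^1_c \cup A^0_\kappa$. By (Q3), the first conflicts with $p^0_c$ and the second with $p^1_c$. Keeping both node facts therefore costs one more deletion, just like an uncovered edge.

Now add a single fact of $B^0_d$, where $d$ is another cell with the key $\kappa$. After deleting all key facts, we can keep this fact and $14$ facts of $c$ without any conflict with $p^0_c$ or $p^1_c$. The option $B^1_c \cup A^0_\kappa$ has lost its advantage, so $p^1_c$ has become irrelevant and the edge has disappeared.
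\end{example}

We have to show that no database, however incomplete, creates any further interaction between node facts. Fix a database $\bA$. Up to the end of the proof of Lemma~\ref{lem:block}, the sets $A^b_\kappa$ and $B^b_c$ are understood to be intersected with $\bA$, and we only consider cells with at least one cell fact in $\bA$. The \emph{block} of a key $\kappa$ consists of $A^0_\kappa \cup A^1_\kappa$ and the cell facts of all cells with key $\kappa$. The blocks partition the facts that are not node facts, and every witness meets exactly one block.

To each cell $c$ we associate the following \emph{demands} on the facts that remain after the deletion.
\begin{itemize}
\item $P^b_c$, for $b \in \{0,1\}$: fewer than $13$ facts of $B^b_c$ remain. Its \emph{end} is $p^b_c$.
\item $O_c$, if $c$ has an ordinary edge: fewer than $7$ facts of $B^0_c$ and fewer than $7$ facts of $B^1_c$ remain. Its \emph{ends} are $o^0_c$ and $o^1_c$.
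\end{itemize}
Let $Y$ be a set of demands of cells with key $\kappa$. Consider all ways to delete facts from the block of $\kappa$ that destroy its witnesses of the forms (Q1) and (Q2). Define $\Psi_\kappa(Y)$ as the minimum of the number of deleted facts plus the number of demands in $Y$ that are not met.

For a set $X \subseteq \bA$ of node facts, let $Y_\kappa(X)$ be the set of demands of cells with key $\kappa$ all of whose ends are in $\bA \setminus X$. If $X$ is the set of deleted node facts, then the witnesses of the forms (Q3) and (Q4) are destroyed precisely if all these demands are met. An unmet demand can be disposed of by deleting one of its ends. Hence
\begin{equation}\label{eq:res}
\res_{\mu_\cS}(\bA) = \min_X \Big( |X| + \sum_\kappa \Psi_\kappa(Y_\kappa(X)) \Big).
\end{equation}

\begin{lemma}\label{lem:block}
For each key $\kappa$ one can compute in polynomial time an integer $w_\kappa$ and a family $\cF_\kappa$ of sets of demands such that for all $Y$
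\[ \Psi_\kappa(Y) = w_\kappa + \sum_{F \in \cF_\kappa} [F \subseteq Y]. \]
Every $F \in \cF_\kappa$ is a singleton or a pair $\{P^0_c,P^1_c\}$. If such a pair occurs, then $c$ is the only cell with key $\kappa$ that has a cell fact in $\bA$.
\end{lemma}

\begin{proof}
We drop the subscript $\kappa$, and $c$ ranges over the cells with key $\kappa$. Let $n^b_c := |B^b_c|$ and $n_c := n^0_c + n^1_c$. If a fact of $A^b$ is kept, then all sets $B^b_c$ must be deleted, and there is no reason to delete any fact of $A^b$. For $Z \subseteq \{0,1\}$, let $\Psi^Z(Y)$ be the minimum when, for $b \in Z$, we keep $A^b$ and delete all $B^b_c$, and for $b \notin Z$, we delete $A^b$. Then $\Psi = \min_Z \Psi^Z$. For fixed $Z$ the cells are independent, and $\Psi^Z = \sum_{b \notin Z} |A^b| + \sum_c \psi^Z_c$, where
\begin{align*}
\psi^{\{0,1\}}_c &= n_c, \\
\psi^{\{b\}}_c &= n^b_c + [O_c \in Y,\ n^{1-b}_c \geq 7] + [P^{1-b}_c \in Y,\ n^{1-b}_c = 13], \\
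\psi^{\emptyset}_c &= \max(0,n_c - 14) + [O_c \in Y,\ \max(n^0_c,n^1_c) \geq 7] + \sum_{b} [P^b_c \in Y,\ n^b_c = 13,\ n_c \leq 14].
\end{align*}
To verify these formulas, suppose first that $Z = \{b\}$, or that $Z = \emptyset$ and $n_c \leq 14$. Then (Q2) forces no further deletion. At most two demands of $c$ are unmet, and one deletion cannot meet both, so further deletions do not pay. Now suppose that $Z = \emptyset$ and $n_c > 14$. Then we must delete $n_c - 14$ facts, and we can choose them so that $P^0_c$ and $P^1_c$ are met. But $14$ remaining facts never meet $O_c$, so this demand costs one more. Note that the brackets in $\psi^\emptyset_c$ add up to at most $2$.

If all $n^b_c$ are less than $7$, then all brackets vanish and $\Psi$ is constant. So assume otherwise. The difference $\psi^{\{0,1\}}_c - \psi^\emptyset_c$ is non-negative for every cell, and it is at least $7-2 = 5$ for a cell with some $n^b_c \geq 7$. As $|A^0| + |A^1| \leq 4$, we can ignore $Z = \{0,1\}$.

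To compare $Z = \{b\}$ with $Z = \emptyset$, define
\[ \ell^b_c := n^b_c - \max(0,n_c-14) = \min(n^b_c,\,14 - n^{1-b}_c) \quad\text{and}\quad \delta_b := |A^b| - \sum_c \ell^b_c. \]
We have $\ell^b_c \geq 0$, and $\ell^b_c \geq 1$ whenever $n^b_c \geq 1$. Call $c$ \emph{$b$-heavy} if $n^b_c \geq 7 > n^{1-b}_c$, and \emph{$b$-critical} if $n^{1-b}_c = 13$ and $n^b_c \geq 2$. If $c$ is $b$-heavy, then $\ell^b_c \geq 7$ and $\psi^{\{b\}}_c - \psi^\emptyset_c \geq 5$. If $c$ is not $b$-heavy, then the two brackets for $O_c$ agree and the bracket for $P^b_c$ in $\psi^\emptyset_c$ vanishes, so that
\[ \psi^{\{b\}}_c - \psi^\emptyset_c = \ell^b_c + [P^{1-b}_c \in Y,\ c \text{ is $b$-critical}]. \]
Recall that $|A^b| \leq 2$. It follows that $\Psi^{\{b\}} \geq \Psi^\emptyset$ if $\delta_b \leq 0$. If $\delta_b > 0$, then $\sum_c \ell^b_c \leq 1$. So no cell is $b$-heavy, at most one cell has $n^b_c \geq 1$, and
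\[ \Psi^{\{b\}} = \Psi^\emptyset - \delta_b + y_b. \]
Here $y_b := [P^{1-b}_c \in Y]$ if there is a $b$-critical cell $c$, which is then unique, and $y_b := 0$ otherwise. Since the $\delta_b$ are integers and $y_b \in \{0,1\}$, we obtain
\begin{equation}\label{eq:psi}
\Psi = \begin{cases}
\Psi^\emptyset & \text{if } \delta_0,\delta_1 \leq 0, \\
\Psi^\emptyset - \delta_b + y_b & \text{if } \delta_b > \max(0,\delta_{1-b}), \\
\Psi^\emptyset - \delta_0 + y_0y_1 & \text{if } \delta_0 = \delta_1 > 0.
\end{cases}
\end{equation}
The function $\Psi^\emptyset$ is a constant plus brackets for single demands. So only the product $y_0y_1$ remains to be discussed. It vanishes identically unless there are a $0$-critical and a $1$-critical cell. A critical cell has facts in both $B^0_c$ and $B^1_c$, and for each $b$ at most one cell has $n^b_c \geq 1$. Hence the two cells coincide, and no other cell has any facts.
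\end{proof}

\begin{proposition}\label{prop:keys}
Let $\cS$ be a keyed system. Each of the following can be computed in polynomial time.
\begin{enumerate}
\item From a database $\bA$: an integer $w$ and a layout $L$ whose vertices are facts of $\bA$, such that $\res_{\mu_\cS}(\bA) = w + \vc(L)$.
\item From a clean layout $L$: an integer $w$ and a database $\bA$, such that $\res_{\mu_\cS}(\bA) = w + \vc(L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Substitute Lemma~\ref{lem:block} into~\eqref{eq:res}. Each $F \in \cF_\kappa$ contributes $1$ if all ends of its demands are in $\bA \setminus X$. Adding one of these ends to $X$ then does not increase the sum. So the resilience is $\sum_\kappa w_\kappa$ plus the least size of a set that meets the set of ends of every $F$ whose ends are all in $\bA$. These sets of ends are single facts $p^b_c$, ordinary edges, and exclusive edges. Let $X_0$ be the set of the single facts, let $w := |X_0| + \sum_\kappa w_\kappa$, and let $L$ consist of those of the edges that have no end in $X_0$. By the last statement of Lemma~\ref{lem:block}, $L$ is a layout.

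(2) Let $\bA$ consist of the vertices of $L$ and, for each cell that contributes an edge, its $26$ cell facts and the four key facts of its key. Each block has one cell $c$, which is $0$-critical and $1$-critical, and $\delta_0 = \delta_1 = 1$. By~\eqref{eq:psi},
\[ \Psi_{\kappa_c}(Y) = 15 + [O_c \in Y] + [\{P^0_c,P^1_c\} \subseteq Y]. \]
Since $L$ is clean, the edges of these cells with both ends in $\bA$ are exactly the edges of $L$. As in~(1), the claim follows with $w$ equal to $15$ times the number of these cells.
\end{proof}

\begin{remark}\label{rem:bags}
The proof of Lemma~\ref{lem:block} rests on the bound $|A^b_\kappa| \leq 2$. In a bag database, key facts of large multiplicity could outweigh any number of cells, and the key constraint would not be enforced.
\end{remark}

\section{Programs and Networks}
\label{sect:programs}

The next step is to pass from single edges to long paths. A path will be a run of a nondeterministic program with finitely many registers, and the key constraints will allow distant steps to communicate.

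\begin{definition}[program]
A \emph{program} consists of signatures of \emph{state symbols} and \emph{message symbols} and of finitely many \emph{rules} of the forms
\[ \alpha \xrightarrow{\ !(\kappa,\gamma)\ } \beta \qquad\text{and}\qquad \alpha \xrightarrow{\ ?(\kappa,\gamma)\ } \beta. \]
Here $\alpha,\beta$ are atoms with state symbols and $\kappa,\gamma$ are atoms with message symbols. The state symbols include unary symbols $\s{start}_i$ and $\s{stop}_i$ for $i \in \{1,2,3\}$. No $\s{start}_i$ occurs on the right of a rule, and no $\s{stop}_i$ on the left.
\end{definition}

A \emph{step} is a rule together with an assignment of elements to all its variables. It has a \emph{source} $\alpha$, a \emph{target} $\beta$, and an \emph{action} $!(\kappa,\gamma)$ or $?(\kappa,\gamma)$, all of which now consist of facts. We say that the step \emph{sends} (for $!$) or \emph{receives} (for $?$) the \emph{message} $(\kappa,\gamma)$, which has the \emph{address} $\kappa$ and the \emph{content} $\gamma$. A \emph{run} is a sequence of steps from some $\s{start}_i(a)$ to some $\s{stop}_j(b)$ in which the target of each step is the source of the next. It \emph{occupies} the \emph{ports} $(a,i)$ and $(b,j)$.

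\begin{definition}[network]
A \emph{network} $\cN$ is a finite set of runs in which no port is occupied twice and which satisfies the following condition.
\begin{enumerate}
\item[(C)] If a step of $\cN$ receives a message, then every message with the same address that is sent or received in $\cN$ has the same content.
\end{enumerate}
Its \emph{graph} $G_\cN$ has an edge between $a$ and $b$ for each run from $\s{start}_i(a)$ to $\s{stop}_j(b)$, and no isolated vertices. The network is \emph{clean} if no source and no action occurs twice in it, and any two of its messages with the same address are equal.
\end{definition}

The graph $G_\cN$ is subcubic. Note that condition (C) imposes no order on sending and receiving, and does not require that a received message is ever sent.

\begin{proposition}\label{prop:programs}
Let $\Pi$ be a program all of whose runs have an odd number of steps. From $\Pi$ one can compute a flat union $\mu$ such that each of the following can be computed in polynomial time.
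\begin{enumerate}
\item From a database $\bA$: an integer $w$ and a network $\cN$ with at most $|\bA|$ steps in total, such that $\res_\mu(\bA) = w + \vc(G_\cN)$.
\item From a clean network $\cN$: an integer $w$ and a database $\bA$, such that $\res_\mu(\bA) = w + \vc(G_\cN)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We define a keyed system $\cS$ and let $\mu := \mu_\cS$. A step $s$ with source $\alpha$, target $\beta$, action $e$, and message $(\kappa,\gamma)$ is represented by the following directed path with nine edges.
\[
\begin{array}{l|l|l|l}
\text{edge} & \text{kind} & \text{cell} & \text{key} \\ \hline
\alpha \to U_1(s) & \text{exclusive} & (1,s) & \s{out}(\alpha) \\
U_1(s) \to U_2(s) & \text{ordinary} & (2,s) & \s{save}(e) \\
U_2(s) \to W_1(e) & \text{exclusive} & (3,s) & \s{enter}(e) \\
W_1(e) \to W_2(e) & \text{exclusive} & (4,e) & \s{before}(e) \\
W_2(e) \to W_3(e) & \text{ordinary if $s$ sends, exclusive if $s$ receives} & (5,\kappa,\gamma) & \kappa \\
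W_3(e) \to W_4(e) & \text{exclusive} & (6,e) & \s{after}(e) \\
W_4(e) \to U_3(s) & \text{exclusive} & (7,s) & \s{leave}(e) \\
U_3(s) \to U_4(s) & \text{exclusive} & (2,s) & \s{save}(e) \\
U_4(s) \to \beta & \text{exclusive} & (8,s) & \s{in}(\beta)
\end{array}
\]
There is one exception. If $\alpha = \s{start}_i(a)$ or $\beta = \s{stop}_i(a)$, then this vertex is replaced by the \emph{terminal} $T(a)$, and the key $\s{out}(\alpha)$ or $\s{in}(\beta)$, respectively, is replaced by $\s{port}_i(a)$. The nodes $W_k(e)$ forget everything about the step except its action, so that sender and receiver can meet in one cell. The two passages through the cell $(2,s)$ will restore the forgotten data.

The notation in the table is to be read as follows. The fact $U_k(s)$ has a new symbol indexed by $k$ and the rule of $s$, and its arguments are the values of all variables of the rule. The fact $W_k(e)$ has a new symbol indexed by $k$, by the sign $!$ or $?$, and by the two message symbols of $e$, and its arguments are those of $\kappa$ followed by those of $\gamma$. The keys $\s{save}(e)$, $\s{out}(\alpha)$, and so on are formed in the same way. The type of a cell $(k,s)$ is indexed by $k$ and the rule, and has the variables of the rule. The types of the cells $(4,e)$, $(6,e)$, and $(5,\kappa,\gamma)$ are indexed by the number, the two message symbols, and in the first two cases the sign. They have one variable for each argument position of the message. So there are finitely many types.

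Only the cells $(2,s)$ and $(5,\kappa,\gamma)$ have two edges. The ends of their ordinary edges are $U_1(s)$, $U_2(s)$, and $W_2(e)$, $W_3(e)$ for sending actions $e$. In every type in which they occur, these nodes contain all the variables. Hence $\cS$ is a keyed system.

(1) Compute a layout $L$ by Proposition~\ref{prop:keys}. Every vertex of $L$ that is not a terminal has at most one outgoing and at most one incoming edge. Indeed, the edges leaving a state fact $\alpha$ are exclusive and have the key $\s{out}(\alpha)$, and those entering it are exclusive and have the key $\s{in}(\alpha)$. The same argument applies to the edges entering $W_1(e)$ and to the edges leaving $W_4(e)$. In all other cases the vertex determines the edge. Similarly, $L$ has at most one edge for each port.

As long as there is a vertex of degree one, delete its neighbour and increase $w$ by one (Lemma~\ref{lem:vc}). Discard isolated vertices. What remains is still a layout, and each of its non-terminal vertices has exactly one incoming and one outgoing edge. It therefore consists of components that are cycles without terminals, and of directed paths from a terminal to a terminal whose inner vertices are non-terminals of degree two. Remove the cycles and add their vertex cover numbers to $w$.

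Follow one of the paths from a terminal or a state fact. Its next three edges are the first three edges of some step $s$, say with action $e$. They are followed by the three edges from $W_1(e)$ to $W_4(e)$, and then by the last three edges of some step $s'$ with the same action $e$. So the layout contains the ordinary edge of the cell $(2,s)$ and the exclusive edge of the cell $(2,s')$. Both have the key $\s{save}(e)$, and hence $s = s'$. By induction, every path represents a run.

Let $\cN$ be the set of these runs. No port is occupied twice. A step that receives $(\kappa,\gamma)$ contributes the exclusive edge of the cell $(5,\kappa,\gamma)$, and a step that sends or receives $(\kappa,\gamma')$ contributes an edge of the cell $(5,\kappa,\gamma')$. Both cells have the key $\kappa$, so $\gamma = \gamma'$. Thus $\cN$ is a network. Each occurrence of a step $s$ in $\cN$ has its own vertex $U_1(s) \in \bA$, so there are at most $|\bA|$ steps. Finally, the remaining layout arises from $G_\cN$ by replacing each edge by a path of odd length, and we adjust $w$ according to Lemma~\ref{lem:vc}.

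(2) Let $L$ consist of the edges of all steps of $\cN$. No source, no action, and no port occurs twice in $\cN$, and consequently no target does. So $L$ arises from $G_\cN$ by replacing each edge by a path of odd length with new inner vertices. For the same reason, and because the address of a message determines its content, the contributing cells have distinct keys. Each contributing cell $(2,s)$ has both its edges in $L$, and the ends of an edge of $(5,\kappa,\gamma)$ are vertices of $L$ only if the corresponding action occurs in $\cN$. So $L$ is a clean layout, and we conclude with Proposition~\ref{prop:keys} and Lemma~\ref{lem:vc}.
\end{proof}

\section{Application: Non-Dichotomy and Undecidability}
\label{sect:appl}

\subsection{Simulating a Turing Machine}

Let $M$ be a Turing machine. We define a program $\Pi_M$ in which every run guesses a list of elements, checks that it agrees with the lists of the adjacent runs, and runs $M$ on the length of the list.

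We describe $\Pi_M$ as a nondeterministic procedure with a finite control and finitely many registers. The control is stored in the state symbol and the registers are its arguments. A rule can copy or forget registers. It can guess an element, by using a variable that does not occur on its left side. It can test two registers for equality, by repeating a variable on its left side. We use three conventions.
\begin{itemize}
\item A step that has nothing to communicate sends $(\s{idle}(z),\s{idle}(z))$ for a guessed element $z$.
\item Every state symbol other than $\s{start}_i$ and $\s{stop}_i$ has an extra argument, the \emph{stamp}, which is guessed anew in each step and is never used.
\item The control records the parity of the number of steps. An idle step is inserted before the last step if this is needed to make the number of steps odd.
\end{itemize}

A stack over a finite alphabet is represented by one register $h$. To \emph{push} a letter $\sigma$, the procedure guesses $h'$, sends $(\s{stack}(h'),\s{letter}_\sigma(h))$, and sets $h := h'$. To \emph{pop}, it guesses $\sigma$ and $h'$, receives $(\s{stack}(h),\s{letter}_\sigma(h'))$, sets $h := h'$, and continues with $\sigma$ as the popped letter.

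For each two-element set $D \subseteq \{1,2,3\}$ there are message symbols $\s{first}_D$ and $\s{next}_D$. To \emph{announce} a list $a_1,\dots,a_m$ at a port $(z,p)$ means to do the following for both $p' \in \{1,2,3\} \setminus \{p\}$, with $D = \{p,p'\}$. If $p < p'$ the procedure sends, and if $p > p'$ it receives, the messages
\[ (\s{first}_D(z),\s{elem}(a_1)), \qquad (\s{next}_D(z,a_k),\s{elem}(a_{k+1})) \text{ for } 1 \leq k < m, \qquad (\s{next}_D(z,a_m),\s{nil}(z)). \]

Starting from $\s{start}_i(x)$, the program $\Pi_M$ proceeds as follows.
\begin{enumerate}
\item Guess an element $y$ and $j \in \{1,2,3\}$. Guess initial values for two stack registers, and push a bottom marker onto each stack.
\item Guess a non-empty list $a_1,\dots,a_m$ one element at a time, holding at most two consecutive elements in registers. Along the way, announce the list at $(x,i)$ and at $(y,j)$, push the letter $1$ onto the second stack for each element, and verify by equality tests that $x$ and $y$ both occur in the list.
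\item Simulate $M$, with the first stack holding the tape to the left of the head and the second stack holding the rest. A popped bottom marker is pushed back at once and is read as a blank.
\item When $M$ halts, go to $\s{stop}_j(y)$.
\end{enumerate}

\begin{lemma}\label{lem:sound}
If $\cN$ is a network for $\Pi_M$ with at most $t$ steps, then all connected components of $G_\cN$ are $t$-admissible.
\end{lemma}

\begin{proof}
We first show that the stacks work correctly in every run of $\cN$. The invariant is as follows. If a stack should contain $\sigma_1,\dots,\sigma_k$, with $\sigma_k$ on top, then there are elements $h_0,\dots,h_k$ such that its register holds $h_k$ and the run has sent $(\s{stack}(h_l),\s{letter}_{\sigma_l}(h_{l-1}))$ for $1 \leq l \leq k$. A push preserves the invariant. Because of the bottom marker, a pop occurs only when $k \geq 1$. By (C) it then returns $\sigma_k$ and sets the register to $h_{k-1}$. Note that this argument does not need the guessed elements to be new.

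Hence a run whose list has length $m$ simulates a halting computation of $M$ on $1^m$. Each element of the list and each step of $M$ takes at least one step of the run. So $m \leq t$, and $M$ halts on $1^m$ within $t$ steps.

Next consider two runs that occupy ports $(z,p)$ and $(z,p')$ with $p < p'$, and let $D = \{p,p'\}$. The first run sends and the second run receives a message with the address $\s{first}_D(z)$, so their lists begin with the same element by (C). If both lists have the element $a$ in position $k$, then (C) for the address $\s{next}_D(z,a)$ shows that either both end there or both have the same element in position $k+1$. So the two lists are equal. It follows that all runs in a component of $G_\cN$ have the same list. This list contains both ends of each of these runs, and so the component has at most $m$ vertices.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $G$ be a simple subcubic graph without isolated vertices whose components are $t$-admissible. Then a clean network $\cN$ for $\Pi_M$ with $G_\cN = G$ can be computed in time polynomial in $t$ and the size of $G$.
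\end{lemma}

\begin{proof}
For each component $H$, find $m$ as in Definition~\ref{def:padded} and fix a list of $m$ distinct elements that includes all vertices of $H$. At each vertex, assign distinct ports to the incident edges, and orient the edges arbitrarily. For each edge of $H$, take the run between its two ports that guesses the list of $H$, pops correctly, and uses a new element for every stamp, idle message, initial stack register, and push. This run has $O(t)$ steps.

The stamps and ports make all sources distinct. An idle address is used once. A stack address is used by one push and by at most one pop, with the same content. An address $\s{first}_D(z)$ or $\s{next}_D(z,a)$ is used only by the runs at the ports $(z,p)$ with $p \in D$, at most once by each. If both runs exist, then one sends and the other receives, and the contents agree because they have the same list. Hence we have a clean network.
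\end{proof}

\begin{theorem}\label{thm:main}
From a Turing machine $M$ one can compute a conjunctive query $q_M$ over a single relation symbol such that $\RES(q_M)$ and $\VC_M$ are equivalent. All atoms of $q_M$ except possibly one contain all its variables.
\end{theorem}

\begin{proof}
Let $\mu$ be the flat union for $\Pi_M$ from Proposition~\ref{prop:programs}. By Theorem~\ref{thm:single}, it suffices to show that $\RES(\mu)$ and $\VC_M$ are equivalent.

Given $(\bA,u)$, compute $w$ and $\cN$ as in Proposition~\ref{prop:programs}(1), and let $t := |\bA|$. The components of $G_\cN$ are $t$-admissible by Lemma~\ref{lem:sound}. Delete the vertices with loops, add their number to $w$, and merge parallel edges. The result is a simple subcubic graph $G$ with $t$-admissible components such that $\res_\mu(\bA) = w + \vc(G)$. Output $(G,u-w,t)$.

Conversely, given $(G,u,t)$, test whether all components of $G$ are $t$-admissible, and output a fixed no-instance if they are not. Otherwise discard the isolated vertices and apply Lemma~\ref{lem:complete} and Proposition~\ref{prop:programs}(2). This gives $\bA$ and $w$ with $\res_\mu(\bA) = w + \vc(G)$. Output $(\bA,u+w)$.
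\end{proof}

The last statement of the theorem implies that $q_M$ is connected, $\alpha$-acyclic, and hierarchical. In the intermediate union $\mu$, every disjunct is self-join-free, and the arities are bounded by a constant that does not depend on $M$.

\subsection{Problems of Intermediate Complexity}

We apply Ladner's delayed diagonalization~\cite{Ladner}. We give the argument in full, because Theorem~\ref{thm:main} provides only the problems $\VC_M$ rather than all of NP.

\begin{theorem}\label{thm:ladner}
If $\mathrm{P} \neq \mathrm{NP}$, then there is a conjunctive query $q$ over a single relation symbol such that $\RES(q)$ is not in $\mathrm{P}$ and is not $\mathrm{NP}$-hard, even under polynomial-time Turing reductions.
\end{theorem}

\begin{proof}
For $S \subseteq \N$, define $\VC_S$ like $\VC_M$, but with the condition `$m \in S$' in place of `$M$ halts on $1^m$ within $t$ steps'. Suppose that $\{1^m \mid m \in S\}$ is in P. Let $M$ be a machine that halts on $1^m$ in polynomial time if $m \in S$, and does not halt otherwise. Then $\VC_S$ and $\VC_M$ are equivalent: test admissibility, and in the direction from $\VC_S$ to $\VC_M$ increase $t$ polynomially. By Example~\ref{expl:extremes}, $\VC_S$ is in P if $S$ is finite, and it is NP-complete if $S$ is cofinite. By Theorem~\ref{thm:main}, it suffices to find such a set $S$ that meets the following requirements for all $k \in \N$.
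\begin{description}
\item[Requirement $2k$:] The $k$-th polynomially clocked machine does not decide $\VC_S$.
\item[Requirement $2k+1$:] The $k$-th polynomially clocked oracle machine, with the oracle $\VC_S$, does not decide SAT.
\end{description}
For each requirement, fix a search procedure that runs through all strings and tests by brute force whether the machine in question gives the wrong answer on the string. The procedure accesses $S$ by oracle queries in unary, and it terminates if and only if the requirement is met.

We define a function $g \colon \N \to \N$ and the set $S := \{n \mid g(n) \text{ is even}\}$ simultaneously. Let $g(0) := 0$. To define $g(n+1)$, run the search for Requirement $g(n)$ for $n$ steps. It asks only about numbers up to $n$, for which $g$ is already defined. Let $g(n+1) := g(n)+1$ if it terminates, and $g(n+1) := g(n)$ otherwise. Then $g(n)$ is computable in time polynomial in $n$.

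Suppose that $g$ is eventually constant. Then the requirement numbered by its final value is not met. If this value is even, then $S$ is cofinite, so $\VC_S$ is NP-complete and also in P. If it is odd, then $S$ is finite, so $\VC_S$ is in P and SAT Turing-reduces to it. In both cases P = NP. Hence $g$ takes every value in $\N$, and all requirements are met.
\end{proof}

Under the exponential time hypothesis (ETH) we obtain explicit examples, and infinitely many inequivalent ones. We use that ETH excludes a $2^{o(m)}$-time algorithm for vertex cover on simple subcubic graphs with $m$ vertices~\cite{IPZ,JS}.

\begin{corollary}
For every integer $k \geq 2$ there is a conjunctive query whose resilience problem can be solved in time $2^{O((\log n)^k)}$ on inputs of size $n$, but not in time $2^{o((\log n)^k)}$ unless ETH fails.
\end{corollary}

\begin{proof}
Both time bounds are preserved by polynomial-time reductions, so it suffices to consider $\VC_M$. Let $M$ count up to $2^{\lceil m^{1/k} \rceil}$ on the input $1^m$. It takes at least $2^{m^{1/k}}$ and at most $2^{O(m^{1/k})}$ steps. A $t$-admissible graph with an edge has at most $(\log_2 t)^k$ vertices, so exhaustive search in each component gives the upper bound. Conversely, every simple subcubic graph with $m$ vertices can be padded to an instance of size $2^{O(m^{1/k})}$. A faster algorithm would thus solve vertex cover on these graphs in time $2^{o(m)}$.
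\end{proof}

We also see why the algebraic theory of VCSPs has no counterpart with a dichotomy when summands may not be repeated. For the terminology in the next statement we refer to~\cite{BSL}.

\begin{corollary}
If $\mathrm{P} \neq \mathrm{NP}$, then there is a finitely bounded homogeneous structure $(H;R)$ for which the following problem is $\mathrm{NP}$-intermediate. Let $f$ be the cost function that is $0$ on $R$ and $1$ elsewhere. Given a sum of pairwise distinct terms $f(x_1,\dots,x_k)$ and a threshold, decide whether the minimum of the sum over $H$ is at most the threshold.
\end{corollary}

\begin{proof}
Any two variables of the query $q$ from Theorem~\ref{thm:ladner} occur in a common atom. For such queries, there is a finitely bounded homogeneous structure $(H;R)$ into which a finite structure embeds if and only if it does not satisfy $q$~\cite[Section~8.4]{BSL}. Read the terms of the sum as the facts of a database. A set of terms can be made zero simultaneously if and only if it contains no witness. So the minimum is the resilience.
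\end{proof}

\subsection{The Meta-Problem}

\begin{theorem}\label{thm:undec}
From a Turing machine $M_0$ one can compute conjunctive queries $q$ and $q'$ with the following properties. If $M_0$ halts on the empty input, then $\RES(q)$ is $\mathrm{NP}$-complete and $\RES(q')$ is in $\mathrm{P}$. Otherwise $\RES(q)$ is in $\mathrm{P}$ and $\RES(q')$ is $\mathrm{NP}$-complete.

Consequently, if $\mathrm{P} \neq \mathrm{NP}$, then neither the conjunctive queries whose resilience problem is in $\mathrm{P}$ nor those whose resilience problem is $\mathrm{NP}$-complete form a recursively enumerable set.
\end{theorem}

\begin{proof}
Let $M$ erase its input and then run $M_0$. Let $M'$, on the input $1^m$, simulate $m$ steps of $M_0$ on the empty input, enter an infinite loop if $M_0$ has halted by then, and halt otherwise. Put $q := q_M$ and $q' := q_{M'}$. The first statement follows from Theorem~\ref{thm:main} and Example~\ref{expl:extremes}. If P $\neq$ NP, then the two maps reduce the complement of the halting problem to the two sets in the second statement.
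\end{proof}

We return to independent join paths. Only two properties of this notion matter here, both due to Makhija and Gatterbauer~\cite[Section~7]{MG}. If a conjunctive query has an independent join path under set semantics, then its resilience problem is NP-complete. And an independent join path is a finite database, whose existence for a given query and a given domain size is decidable. Their conjecture states that all other queries have a resilience problem in P. If P $\neq$ NP, then Theorem~\ref{thm:ladner} refutes this for set semantics. In fact, the criterion also misses some NP-complete cases.

\begin{corollary}\label{cor:ijp}
If $\mathrm{P} \neq \mathrm{NP}$, then there is a conjunctive query $q$ such that $\RES(q)$ is $\mathrm{NP}$-complete and $q$ has no independent join path under set semantics.
\end{corollary}

\begin{proof}
The queries with an independent join path form a recursively enumerable subset of the queries with an NP-complete resilience problem. By Theorem~\ref{thm:undec}, this subset is proper.
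\end{proof}

The same proof applies to every semi-decidable sufficient condition for NP-hardness, and likewise to every semi-decidable sufficient condition for tractability.

\section{Conclusion and Future Work}
\label{sect:concl}

Unless P = NP, the resilience problems of conjunctive queries under set semantics have no P versus NP-complete dichotomy, and their tractable cases have no effective description. Both failures occur for acyclic queries over one relation symbol. Classifications under set semantics must therefore restrict the queries in some other way, and our construction suggests two candidates.

The arity of our unions is bounded, but the arity of $q_M$ grows with $M$. Even for unions, we need cells that store more than two elements.

\begin{question}
Is the resilience problem under set semantics in P or NP-complete for every union of conjunctive queries whose relation symbols have arity at most two? Is there a dichotomy for single conjunctive queries of any fixed arity?
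\end{question}

The gadget of Section~\ref{sect:keys} also uses many atoms on the same tuple of variables. This is impossible, for tuples with at least two variables, in the incidence-acyclic queries and the regular path queries that are classified under bag semantics in~\cite{BSL}.

\begin{question}
Do unions of incidence-acyclic conjunctive queries, or regular path queries, have a decidable dichotomy under set semantics?
\end{question}

\end{document}
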